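\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\phi}{\varphi}
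\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The critical time for one-sided Osgood transport]{The critical time for transport equations with one-sided Osgood velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport equation in $\R^d$ for a continuous velocity field with a one-sided Osgood modulus $\omega$, without any assumption on the divergence. Fjordholm and M{\ae}hlen proved well-posedness for $d=1$. We show that in dimension $d$ the Osgood integral must be replaced by the limit as $h\to0$ of $\int_{h^d}^{h^{d-1}}dr/\omega(r)$, and that this limit is a sharp critical time. For $\omega(h)=h|\log h|$ it equals $\log\frac{d}{d-1}$. Before the critical time there is a unique weak solution in a Riemann--Stieltjes sense, and smooth and viscous approximations converge to it. After the critical time a weak solution need not exist, and smooth approximations can converge to an arbitrary function on a set of positive measure, even for smooth data.
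\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the transport equation
\begin{equation}\label{eq:transport}
\begin{cases}
\partial_t u + b\cdot\nabla u = 0 & \text{for } x\in\R^d,\ 0<t<T, \\
u(\cdot,0) = u_0
\end{cases}
\end{equation}
and its characteristics, the solutions of
\begin{equation}\label{eq:ode}
\dot X_t=b(X_t,t).
\end{equation}
Suppose that $b$ is bounded, continuous in $x$, and satisfies the one-sided Osgood condition
\begin{equation}\label{eq:osgood-intro}
\bigl(b(x,t)-b(y,t)\bigr)\cdot(x-y)\leq|x-y|\,\omega(|x-y|),\qquad \int_0^1\frac{dr}{\omega(r)}=\infty.
\end{equation}
Then \eqref{eq:ode} has a unique, continuous forwards flow $X_t$, in any dimension and for all time. One expects \eqref{eq:transport} to be well-posed too, with $u(X_t(\xi),t)=u_0(\xi)$. But \eqref{eq:osgood-intro} puts no limit on compression. Characteristics can merge, smooth data can develop jumps, and $\Div b$ need not be a measure, so the product $b\cdot\nabla u$ has no evident meaning.

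The theory of DiPerna--Lions~\cite{DL} and Ambrosio~\cite{Amb} does not reach this situation. Its recent extensions require either $BV$ regularity, as in the work of Ambrosio, Bianchini, Renzi and Vitillaro~\cite{ABRV} on singular divergences (which also treats a class of $SBD$ fields), or incompressibility, as in the Osgood--Sobolev theory of De~Philippis and Franchi~\cite{DF}. The results of Bahouri--Chemin~\cite{BC} and Ambrosio--Bernard~\cite{AB} assume two-sided moduli, which prevent merging. For the sharpness of the two-sided condition, see Colombo--Kumar~\cite{CK} and Liss--Luan--Tan~\cite{LLT}.

Two cases of \eqref{eq:osgood-intro} are understood. The first is the one-sided \emph{Lipschitz} case $\omega(h)=Ch$, treated by Bouchut--James~\cite{BJ} for $d=1$, and by Bouchut--James--Mancini~\cite{BJM}, Cardaliaguet--Souganidis~\cite{CS} and Lions--Seeger~\cite{LS} for all $d$. There the flow is Lipschitz and $\Div b$ is a measure. The second is the case $d=1$, where Fjordholm and M{\ae}hlen~\cite{FM} proved well-posedness for all time by reading the weak formulation as a Riemann--Stieltjes integral. Their existence proof uses the monotonicity of the flow. For $d\geq2$ they had to assume a log-Lipschitz bound on the compression as well, and H\"older continuous data.

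In this paper we treat \eqref{eq:osgood-intro} in every dimension. It turns out that the expectation above is false for $d\geq2$, and that it fails at a time which can be computed exactly. The equation is well-posed up to
\begin{equation}\label{eq:critical-intro}
T_d=\lim_{h\to0}\int_{h^d}^{h^{d-1}}\frac{dr}{\omega(r)},
\end{equation}
and in general no longer. For $d=1$ this is Osgood's integral, so $T_1=\infty$ and we recover the theorem of~\cite{FM}. For one-sided log-Lipschitz fields in the plane, $T_2=\log2$.

\subsection{An overview of the main ideas}
The formula \eqref{eq:critical-intro} has a geometric origin. The fibres $X_t^{-1}(x)$ are connected, so a fibre with more than one point crosses one of countably many hyperplanes. Hence $u_0\circ X_t^{-1}$ is defined almost everywhere as long as the images of hyperplanes are null sets. A bounded piece of a hyperplane is covered by about $h^{-d(d-1)}$ balls of radius $h^d$. These cannot fill a set of positive volume until their radii have grown to about $h^{d-1}$, and \eqref{eq:critical-intro} is the time this takes. In Section~\ref{sec:counterexample} we show that it can really happen. We collapse a slab onto a hyperplane, bend the hyperplane through a Cantor set of dimension almost $d-1$, and inflate the Cantor set as fast as $\omega$ permits.

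Most of the work goes into the weak formulation before the critical time. We interpret $\int w\Div b\,dx$ as a Riemann--Stieltjes integral,
\begin{equation}\label{eq:RS-intro}
\int_{\R^d} w\,d_xb\coloneqq\lim_{h\to0}\sum_{Q}w_Q\int_{\partial Q}b\cdot n\,d\mathcal H^{d-1},
\end{equation}
where $Q$ runs through a grid of cubes of side $h$ and $w_Q$ is a value of $w$ near $Q$. By \eqref{eq:osgood-intro} these sums are almost monotone under refinement. This gives a short proof, in any dimension, of a nonlinear $L^1$ estimate of the kind introduced in \cite[Theorem~3.1]{FM}. Uniqueness then follows the scheme of~\cite{FM}: a commutator estimate, the $L^1$ estimate, and Osgood's inequality.

The existence of the limit \eqref{eq:RS-intro} is the main difficulty. The solution jumps across a set $K_t$ whose dimension may be anywhere between $d-1$ and $d$, while $b$ is merely continuous. Thus Young-type integration over fractal boundaries, as in Harrison--Norton~\cite{HN} or Bouafia~\cite{Bou}, is unavailable. In fact, the divergence of a continuous field satisfying \eqref{eq:osgood-intro} can be concentrated on a set of this size, and then \eqref{eq:RS-intro} may depend on the choice of the values $w_Q$. We prove that this cannot occur for a set which \emph{moves with the flow}. (The question is akin to the one of Ambrosio, De~Lellis and Mal\'y~\cite{ADM} on the Cantor part of the divergence on the tangential set.) One has to show that no volume flows into $K_t$. A cut-off built from the distance to $K_t$ involves the velocity at the point where a ball touches $K_t$, and a one-sided bound controls $b$ only \emph{inside} the convex hull of points where it is known. We therefore measure the distance with a spiked, non-convex body, and average over its orientations; see Section~\ref{sec:flux}.

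\subsection{Assumptions, solution concept and main theorems}
\begin{definition}
By an \emph{Osgood modulus} we mean a continuous, concave function $\omega\colon[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with $\int_0^1dr/\omega(r)=\infty$. Its \emph{critical times} in dimension $d$ are
\[
T_d^-\coloneqq\liminf_{h\to0}\int_{h^d}^{h^{d-1}}\frac{dr}{\omega(r)},\qquad
T_d^+\coloneqq\limsup_{h\to0}\int_{h^d}^{h^{d-1}}\frac{dr}{\omega(r)}.
\]
We write $T_d$ when the two agree.
\end{definition}

\begin{example}
We always have $T_1=\infty$. If $d\geq2$ and $\omega(h)/(h|\log h|)\to k\in[0,\infty]$ as $h\to0$, then
\[
T_d=\frac1k\log\frac{d}{d-1}.
\]
Thus $T_d=\infty$ for $h|\log h|^\alpha$ with $0\leq\alpha<1$, while $T_d=0$ for $h|\log h|\log|\log h|$.
\end{example}

The conditions on $b$ are those of \cite{FM}, stated in $\R^d$.
\begin{assumption}[The velocity field]
The field $b\colon\R^d\times[0,T]\to\R^d$ is measurable and has the following properties.
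\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $|b|\leq M$ for some constant $M$.
\item\label{B} $b(\cdot,t)$ is continuous for a.e.~$t$.
\item\label{C} For some Osgood modulus $\omega$ and some $0\leq\lambda\in L^1(0,T)$,
\[
\bigl(b(x,t)-b(y,t)\bigr)\cdot(x-y)\leq\lambda(t)|x-y|\,\omega(|x-y|)\qquad\text{for all $x,y$ and a.e.~$t$.}
\]
\item\label{D} $\sup_{0<h<1}h^{-\alpha}\omega(h)<\infty$ for every $\alpha<1$.
\end{enumerate}
\end{assumption}
We put $\Lambda(t)\coloneqq\int_0^t\lambda$. The open $r$-neighbourhood of a set $K$ is denoted $B_r(K)$, and $\osc_rw(x)$ is the essential oscillation of $w$ on the ball $B_r(x)$.

\begin{assumption}[The initial data]
The function $u_0\colon\R^d\to\R$ is Borel, locally bounded, and has the following property.
\begin{enumerate}[label=\textup{(E)}]
\item\label{E} For every $R>0$ there are $p,C\geq1$ such that for each $\eta\in(0,1)$ there is a compact set $\Gamma_\eta\subset\overline{B}_R$ with
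\[
|B_r(\Gamma_\eta)|\leq C\eta^{-p}r\qquad(0<r\leq1)
\]
for which $u_0$ varies by at most $\eta$ on each connected component of $B_R\setminus\Gamma_\eta$.
\end{enumerate}
\end{assumption}
Locally H\"older continuous functions satisfy \ref{E}, with $\Gamma_\eta$ a grid. So do piecewise H\"older functions with Lipschitz interfaces and, for $d=1$, functions of locally finite $p$-variation. The condition is preserved by composition with Lipschitz functions.

\begin{definition}[Weak solution]\label{def:weak}
Let $b$ satisfy \ref{A}--\ref{D}. A function $u\in L^\infty_\loc(\R^d\times[0,T])$ is a weak solution of \eqref{eq:transport} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{weak-reg} For every $R>0$ there is an $s\in(0,1]$ such that
\[
\esssup_{0<t<T}\ \sup_{0<r\leq1}\ r^{-s}\int_{B_R}\osc_ru(\cdot,t)\,dx<\infty.
\]
\item\label{weak-eq} For a.e.~$t$ the Riemann--Stieltjes integral $\int u\chi\,d_xb$ (Definition~\ref{def:RS}) exists for all $\chi\in C_c^\infty(\R^d)$, and for all $\phi\in C_c^\infty(\R^d\times[0,T))$,
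\begin{equation}\label{eq:weak}
\int_0^T\!\!\int u\,(\partial_t\phi+b\cdot\nabla\phi)\,dx\,dt+\int_0^T\!\!\int u\phi\,d_xb\,dt+\int u_0\,\phi(\cdot,0)\,dx=0.
\end{equation}
\end{enumerate}
\end{definition}
The middle term of \eqref{eq:weak} is finite by Theorem~\ref{thm:RS}~\ref{RS-size}.

\begin{theorem}[Main Theorem, well-posedness]\label{thm:main}
Assume \ref{A}--\ref{E}. Then \eqref{eq:transport} has at most one weak solution. If $\Lambda(T)<T_d^-$, then the solution exists, and for every $t$ it is given by
\begin{equation}\label{eq:formula}
u(x,t)=u_0\bigl(X_t^{-1}(x)\bigr)\qquad\text{for a.e.~}x.
\end{equation}
It lies in $C([0,T],L^1_\loc(\R^d))$, and $f\circ u$ is a weak solution for every Lipschitz $f$.
\end{theorem}

\begin{theorem}[Main Theorem, selection]\label{thm:selection}
Assume \ref{A}--\ref{C}, and let $\Lambda(t)<T_d^+$. Then almost every $x\in\R^d$ is reached at time $t$ by exactly one characteristic.

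Moreover, let $u_0$ be bounded and satisfy \ref{E}, let $0\leq\eps_n\to0$, and let $b_n$ be uniformly bounded Borel fields, Lipschitz in $x$ if $\eps_n=0$, such that
\begin{equation}\label{eq:approx}
\int_0^T\sup_{B_R}|b_n-b|\,dt\to0\qquad\text{for all }R>0.
\end{equation}
Then the solutions of $\partial_tu_n+b_n\cdot\nabla u_n=\eps_n\Delta u_n$, $u_n(\cdot,0)=u_0$, converge at time $t$ to \eqref{eq:formula} almost everywhere.
\end{theorem}

\begin{theorem}[Main Theorem, sharpness]\label{thm:sharp}
Let $d\geq2$, let $\omega$ be any Osgood modulus, and let $T>T_d^+$. There are a field $b$ satisfying \ref{A}--\ref{C} with $\lambda\equiv1$, a smooth $u_0\colon\R^d\to[0,1]$, a compact set $E$ with $|E|>0$, and a time $T'<T$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{sharp-char} $u_0(X_t^{-1}(x))=[0,1]$ for all $x\in E$ and $t\in[T',T]$.
\item\label{sharp-approx} For every measurable $g\colon E\to[0,1]$ there are fields $b_n$, smooth and Lipschitz in $x$, satisfying \ref{C} with the same $\omega$ and $\lambda$ and converging uniformly to $b$, whose solutions satisfy $u_n(\cdot,t)\to g$ in $L^1(E)$ for all $t\in[T',T]$.
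\item\label{sharp-weak} The field $b$ is also one-sided log-Lipschitz, so that Definition~\ref{def:weak} applies, and \eqref{eq:transport} has no weak solution.
\end{enumerate}
In addition, $|b(x,t)-b(y,t)|\leq C|x-y|\,\bigl|\log|x-y|\bigr|^3$ for $|x-y|\leq\frac12$.
\end{theorem}

In short, take $\lambda\equiv1$. Smooth approximations select a unique solution on $[0,T)$, for all fields with one-sided modulus $\omega$, \emph{if and only if} $T\leq T_d^+$. When the limit \eqref{eq:critical-intro} exists and \ref{D} holds, weak solutions exist and are unique on compact subintervals of $[0,T)$, for all such fields, if and only if $T\leq T_d$.

\begin{remark}[Regarding the assumptions]\hspace{0pt}
\begin{enumerate}[label=(\roman*)]
\item If $d\geq2$ and $T_d^->0$, then $\omega(h)\lesssim h|\log h|$ for small $h$, so \ref{D} is automatic.
\item Let $d=1$. A function of finite $p$-variation satisfies the bound in Definition~\ref{def:weak}~\ref{weak-reg} with $s=1/p$. It is integrable in our sense by Theorem~\ref{thm:RS}~\ref{RS-crit}, H\"older's inequality and \cite[Corollary~2.8]{FM}. Hence Theorem~\ref{thm:main} contains \cite[Theorem~1.6]{FM}, with uniqueness in a larger class.
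\item For oscillating moduli with $T_d^-<T_d^+$, we do not decide whether the function \eqref{eq:formula} is a weak solution between these two times. Nor do we treat the single instant $t=T_d^+$, or discontinuous $b$.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Notation}
We write $a(h)\coloneqq\omega(h)/h$. By concavity, $\omega$ is non-decreasing and $a$ is non-increasing. Condition \ref{D} says that $a(h)\leq C_\theta h^{-\theta}$ on $(0,1]$ for every $\theta>0$. A number is \emph{dyadic} if it belongs to $\{1,\frac12,\frac14,\dots\}$. We fix a smooth, radially non-increasing mollifier $\rho\geq0$ supported in $B_1$, and let $[w]^\eps\coloneqq w*\rho_\eps$ denote mollification in $x$.

\subsection{The flow and its fibres}\label{sec:flow}
In this subsection we assume \ref{A}--\ref{C}. We recall three standard facts.

First, by Carath\'eodory's theorem there is a characteristic on $[0,T]$ through every point $(x,t)$, and by Osgood's inequality it is unique forwards in time. Thus the flow $X_t\colon\R^d\to\R^d$ from time $0$ is continuous and onto, it is $M$-Lipschitz in $t$, and
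\begin{equation}\label{eq:flow-modulus}
|\xi-\xi'|\leq\delta\quad\text{and}\quad\int_\delta^h\frac{dr}{\omega(r)}\geq\Lambda(t)\qquad\Longrightarrow\qquad|X_t(\xi)-X_t(\xi')|\leq h.
\end{equation}
Second, almost every $t$ is a Lebesgue point of $t\mapsto b(\cdot,t)\in C(\overline B_R)$ for all $R$. At such a \emph{regular time}, all characteristics are differentiable and satisfy \eqref{eq:ode}. Third, let $b_n$ be uniformly bounded and satisfy \eqref{eq:approx}. By the Arzel\`a--Ascoli theorem, any bounded sequence of paths which solve the integral form of \eqref{eq:ode} for $b_n$, up to uniformly vanishing errors, has a subsequence converging uniformly to a characteristic of $b$. We call this \emph{compactness of characteristics}.

\begin{lemma}\label{lem:connected}
The preimage under $X_t$ of a point or a ball is connected.
\end{lemma}
\begin{proof}
It suffices to treat a closed ball $B$ of radius $\geq0$. The flows $X^\eps_t$ of $[b]^\eps$ are homeomorphisms which move points by at most $Mt$. They converge locally uniformly to $X_t$, by compactness of characteristics and forwards uniqueness. Suppose that two disjoint open sets cover $X_t^{-1}(B)$ and both meet it. By compactness they cover $X_t^{-1}(B_{2\delta}(B))$ for some $\delta>0$. For small $\eps$ the connected set $(X_t^\eps)^{-1}(B_\delta(B))$ lies between these two preimages, a contradiction.
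\end{proof}

\begin{lemma}[Images of hypersurfaces]\label{lem:thin}
Let $\Gamma$ be compact with $|B_r(\Gamma)|\leq Ar$ for $0<r\leq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda(t)<T_d^+$, then $|X_t(\Gamma)|=0$.
\item If $\Lambda(T)<T_d^-$, then there are $s\in(0,1]$ and $C$, independent of $\Gamma$, such that $|B_r(X_t(\Gamma))|\leq CAr^s$ for all $0<r\leq1$ and $t\leq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta\leq1$ we can cover $\Gamma$ by $CA\delta^{1-d}$ balls of radius $\delta$. By \eqref{eq:flow-modulus},
\[
|B_h(X_t(\Gamma))|\leq CA\delta^{1-d}h^d\qquad\text{whenever }\int_\delta^h\frac{dr}{\omega(r)}\geq\Lambda(t).
\]
For $d=1$ we let $\delta\to0$ and get both claims, with $s=1$. For $d\geq2$ take $\delta=h^{1+\theta/(d-1)}$ with $\theta\in(0,1)$, so that $\delta^{1-d}h^d=h^{1-\theta}$. In the variable $L=\log\frac1r$ the integrand is $1/a(e^{-L})$, which is non-increasing. Hence
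\[
\int_\delta^h\frac{dr}{\omega(r)}\geq\theta\int_{h^{d/(d-1)}}^h\frac{dr}{\omega(r)}.
\]
Let $\theta$ be close to $1$. In case (i) the right-hand side exceeds $\Lambda(t)$ along a sequence $h\to0$. In case (ii) it exceeds $\Lambda(T)$ for all $h\leq h_0$, for some $h_0>0$. This gives (ii) with $s=1-\theta$; for $h>h_0$ we use the $\delta$ belonging to $h_0$.
\end{proof}

\begin{corollary}\label{cor:ae}
Let $\Lambda(t)<T_d^+$. For a.e.~$x$ the fibre $X_t^{-1}(x)$ is a single point. If $u_0$ satisfies \ref{E}, then $u_0$ is continuous at this point for a.e.~$x$.
\end{corollary}
\begin{proof}
A connected set with more than one point meets a hyperplane $\{\xi_i=c\}$ with $c$ rational. The discontinuities of $u_0$ lie in the union of the sets $\Gamma_\eta$ over integer $R$ and $1/\eta$. In both cases the exceptional points $x$ lie in countably many sets to which Lemma~\ref{lem:thin}~(i) applies.
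\end{proof}

\subsection{Riemann--Stieltjes integration in several variables}\label{sec:RS}
Let $\omega$ satisfy \ref{D}. We call $\beta\colon\R^d\to\R^d$ \emph{admissible} if it is continuous, $|\beta|\leq M$, and
\[
(\beta(x)-\beta(y))\cdot(x-y)\leq|x-y|\,\omega(|x-y|)\qquad\text{for all }x,y.
\]
The field $b(\cdot,t)/(1+\lambda(t))$ is admissible for a.e.~$t$. Estimates for admissible fields therefore hold for $b(\cdot,t)$ with an extra factor $1+\lambda(t)$.

For dyadic $h$ let $\cD_h$ be the grid of closed dyadic cubes of side $h$. For $Q\in\cD_h$ let $Q^*$ be the concentric open cube of side $3h$, and let $F(Q)\coloneqq\int_{\partial Q}\beta\cdot n\,d\mathcal H^{d-1}$ be the outward flux. The function $F$ is additive. Pairing opposite faces gives the first of the bounds
\begin{equation}\label{eq:flux-bounds}
F(Q)\leq d\,h^da(h),\qquad \sum_{Q\in\cD_h,\ Q^*\cap B_R\neq\emptyset}|F(Q)|\lesssim a(h).
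\end{equation}
The second follows by summing $|F|=2F_+-F$ over a large cube. Here and below, integrands are supported in a fixed ball $B_R$, and implicit constants may depend on $d,M,\omega,R$ and the exponent $s$. Infima, suprema and oscillations over open sets are essential ones.

\begin{definition}\label{def:RS}
Let $w$ be bounded and measurable with compact support. A \emph{Riemann--Stieltjes sum of mesh $h$} is a sum
\[
S=\sum_{Q\in\cD_h}w_QF(Q),\qquad\text{where }\inf_{Q^*}w\leq w_Q\leq\sup_{Q^*}w.
\]
If all such sums tend to the same limit as $h\to0$, we call $w$ \emph{integrable} and denote the limit by $\int w\,d_x\beta$, or $I(w)$ for short.
\end{definition}

Taking for $w_Q$ the mean of $w$ over $Q$ shows that the integral is linear, and measurable with respect to parameters. For $s\in(0,1]$ let $\cV^s$ be the space of compactly supported $w$ with
\[
\|w\|_s\coloneqq\|w\|_{L^\infty}+\sup_{0<r\leq1}r^{-s}\int\osc_rw\,dx<\infty.
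\]
These spaces are due to Keller~\cite{Kel} and Saussol~\cite{Sau}. They are closed under products. We will use the two quantities
\[
\cR_h(w)\coloneqq\sum_{Q\in\cD_h}(\osc_{Q^*}w)\,|F(Q)|,\qquad
\cE_h(w)\coloneqq\sum_{r\leq h\text{ dyadic}}a(r)\int\osc_rw\,dx.
\]
By \ref{D}, and by covering a large ball with overlapping small ones, respectively,
\begin{equation}\label{eq:tail}
\cE_h(w)\lesssim h^{s/2}\|w\|_s,\qquad h^d\sum_{Q\in\cD_h}\osc_{Q^*}w\leq C_d\int\osc_hw\,dx.
\end{equation}

\begin{lemma}[Almost monotonicity]\label{lem:monotone}
Every Riemann--Stieltjes sum $S$ of mesh at most $h$ satisfies
\[
\sum_{Q\in\cD_h}\Bigl(\sup_{Q^*}w\Bigr)F(Q)-C_d\cE_h(w)\leq S\leq\sum_{Q\in\cD_h}\Bigl(\inf_{Q^*}w\Bigr)F(Q)+C_d\cE_h(w).
\]
\end{lemma}
\begin{proof}
Put $L_r\coloneqq\sum_{Q\in\cD_r}(\inf_{Q^*}w)F(Q)$. If $P\in\cD_{r/2}$ lies in $Q\in\cD_r$, then $P^*\subset Q^*$, so $0\leq\inf_{P^*}w-\inf_{Q^*}w\leq\osc_{Q^*}w$. By additivity, \eqref{eq:flux-bounds} and \eqref{eq:tail},
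\[
L_{r/2}-L_r=\sum_{Q}\sum_{P\subset Q}\Bigl(\inf_{P^*}w-\inf_{Q^*}w\Bigr)F(P)\leq C_d\,a(r)\int\osc_rw\,dx.
\]
The same bound holds for $S-L_r$ when $S$ has mesh $r$. Summing over the scales gives the upper bound. For the lower bound, replace $w$ by $-w$.
\end{proof}

\begin{theorem}\label{thm:RS}
Let $\beta$ be admissible, $w\in\cV^s$, and $h$ dyadic.
\begin{enumerate}[label=(\roman*)]
\item\label{RS-crit} Riemann's criterion: $w$ is integrable if $\liminf_{h\to0}\cR_h(w)=0$, and integrability implies $\cR_h(w)\to0$. Sums of integrable functions in $\cV^s$, and their products with Lipschitz functions, are integrable.
\item\label{RS-lip} Consistency: If $w$ is Lipschitz, then it is integrable and $I(w)=-\int\beta\cdot\nabla w\,dx$. If $d=1$, then $I(\mathbf 1_{[x,y]})=\beta(y)-\beta(x)$.
\item\label{RS-size} Size control: For every $\theta\in(0,1]$ and every Riemann--Stieltjes sum $S$,
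\[
|S|+\cR_h(w)\lesssim_\theta\|w\|_{L^\infty}^{1-\theta}\|w\|_s^\theta.
\]
\item\label{RS-local} Localization: If $w$ is integrable, then
\[
|I(w)|\leq\sum_{Q\in\cD_h}\Bigl(\sup_{Q^*}|w|\Bigr)|F(Q)|+C_d\cE_h(w).
\]
\item\label{RS-L1} One-sided $L^1$ estimate: If $w\geq0$ is integrable, then
\[
I(w)+\sum_{Q\in\cD_h}\Bigl(\inf_{Q^*}w\Bigr)|F(Q)|\leq2d\,a(h)\|w\|_{L^1}+C_d\cE_h(w).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:monotone}, all sums of mesh at most $h$ lie in an interval of length $\cR_h(w)+2C_d\cE_h(w)$. Conversely, $\cR_h(w)$ is the difference of two sums of mesh $h$. This proves the criterion. The rest of \ref{RS-crit} follows because $\cR_h$ is subadditive, and $\cR_h(fw)\lesssim_{f,w}\cR_h(w)+\omega(h)$ for Lipschitz $f$, by \eqref{eq:flux-bounds}.

If $w$ is Lipschitz, then likewise $\cR_h(w)\lesssim_w\omega(h)$. Let $w_Q$ be the mean of $w$ over $Q$. Then $w_{Q+he_i}-w_Q=h^{1-d}\int\vartheta_{Q,i}\,\partial_iw\,dx$, where the functions $\vartheta_{Q,i}(x)\coloneqq h^{-1}\int_0^h\mathbf 1_Q(x-\sigma e_i)\,d\sigma$ form a partition of unity for each $i$. Summation by parts gives
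\[
S=-\sum_{i,Q}\beta_{Q,i}\int\vartheta_{Q,i}\,\partial_iw\,dx,
\]
where $\beta_{Q,i}$ is the mean of $\beta_i$ over the face between $Q$ and $Q+he_i$. This tends to $-\int\beta\cdot\nabla w$ by continuity of $\beta$. The formula for indicators is also immediate from continuity.

For \ref{RS-size}, let $\|w\|_{L^\infty}=1$ and choose a dyadic $r$ comparable to $\|w\|_s^{-2/s}$, so that $\cE_r(w)\lesssim1$. Sums of mesh at least $r$ are $O(a(r))$ by \eqref{eq:flux-bounds}, and then so are all finer sums, by Lemma~\ref{lem:monotone}. Finally, $a(r)\lesssim_\theta\|w\|_s^\theta$ by \ref{D}.

Both \ref{RS-local} and \ref{RS-L1} follow from Lemma~\ref{lem:monotone}, the latter because $F(Q)+|F(Q)|\leq2d\,h^da(h)$.
\end{proof}

\section{The flux into a transported set}\label{sec:flux}

The goal of this section is to show that no volume flows into a thin set which is carried by the flow. This is where the continuity of $b$ is essential: the theorem below fails for $b(x)=-\operatorname{sign}x$ and $K_t=\{0\}$.

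\begin{theorem}[Vanishing flux]\label{thm:flux}
Assume \ref{A}--\ref{D}. Let $K_0$ be compact and non-empty, and suppose that the sets $K_t\coloneqq X_t(K_0)$ satisfy
\begin{equation}\label{eq:thin}
|B_r(K_t)|\leq Ar^s\qquad(0<r\leq1,\ 0\leq t\leq T)
\end{equation}
for some $s\in(0,1]$. Then for small $h>0$ there are Lipschitz functions $\zeta_h\colon\R^d\times[0,T]\to[0,1]$ such that $\zeta_h(\cdot,t)$ equals $1$ on $B_h(K_t)$ and $0$ outside $B_{4dh}(K_t)$, $|\nabla\zeta_h|\lesssim1/h$, and
\begin{equation}\label{eq:no-flux}
\lim_{h\to0}\int_0^T\!\!\int|\partial_t\zeta_h+b\cdot\nabla\zeta_h|\,dx\,dt=0.
\end{equation}
\end{theorem}

In Section~\ref{sec:segments} we show that, on average, there is little compression along short segments which avoid $K_t$. In Section~\ref{sec:star} we construct a body on which the velocity is controlled by its values at $d+1$ tips. In Section~\ref{sec:flux-proof} we join these tips to the centre by such segments.

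Constants in this section may depend on $A$. We will often use the following consequence of \eqref{eq:thin}. If $0\leq\chi\leq1$ is $C/h$-Lipschitz and vanishes outside $B_{Ch}(K_t)$, where $h\lesssim1$, then
\begin{equation}\label{eq:cutoff}
\int\osc_r\chi\,dx\lesssim\min\{1,r/h\}\,(r+h)^s\lesssim r^s,\qquad\text{so that}\qquad\|\chi\|_s\lesssim1.
\end{equation}

\subsection{Compression along free segments}\label{sec:segments}
Let $\beta$ be admissible, and let $K\subset B_R$ be a non-empty compact set with $|B_r(K)|\leq Ar^s$ for $r\leq1$. For a unit vector $e$ and $z\notin K$ define
\[
c_{e,h}(z)\coloneqq\sup\bigl\{|(\beta(z+\ell e)-\beta(z))\cdot e| : 0\leq\ell\leq h,\ [z,z+\ell e]\cap K=\emptyset\bigr\}.
\]
This is a lower semi-continuous function of $(e,z)$. Since $\beta$ is continuous, the supremum does not change if we allow the endpoint $z+\ell e$ to lie in $K$. The next proof slices $\beta$ along lines, as is customary for fields of bounded deformation~\cite{ACD}.

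\begin{lemma}\label{lem:segments}
The quantity $G_h(e)\coloneqq h^{-1}\int_{B_h(K)\setminus K}c_{e,h}\,dz$ satisfies $G_h(e)\lesssim1$ for $h\leq1$, and $G_h(e)\to0$ as $h\to0$ for every $e$.
\end{lemma}
\begin{proof}
Since $G_h\leq2G_{h'}$ for $h\leq h'\leq2h$, we may take $h$ dyadic. Put
\[
\chi_r\coloneqq\min\bigl\{1,(2-\dist(\cdot,K)/r)_+\bigr\},\qquad g(r)\coloneqq\int(\beta\cdot e)\,\partial_e\chi_r\,dx.
\]
For dyadic $\delta\leq h$, the function $\chi\coloneqq\chi_{2h}-\chi_\delta$ is non-negative and equals $1$ where $2\delta\leq\dist(\cdot,K)\leq2h$. By \eqref{eq:cutoff}, $\|\chi\|_s\lesssim1$. Define $c^\delta$ like $c_{e,h}$, but using only segments at distance more than $2\delta$ from $K$, with $c^\delta=0$ if there are none. Then $c^\delta\uparrow c_{e,h}$ off $K$ as $\delta\downarrow0$.

Let $L$ be a line with direction $e$. The restriction $f$ of $\beta\cdot e$ to $L$ is admissible in one dimension. Let $J_1,\dots,J_n\subset L\cap\{\chi=1\}$ be disjoint segments of length at most $h$, and let $\Delta_jf$ be the increment of $f$ over $J_j$. We apply Theorem~\ref{thm:RS}~\ref{RS-lip} and~\ref{RS-L1} on $L$ to the non-negative function $\chi-\sum_j\mathbf 1_{J_j}$. Since $\cE_h(\mathbf 1_{J_j})\lesssim h^{1-s/2}$ and $|\Delta_jf|\leq2\omega(h)-\Delta_jf$, we get
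\begin{equation}\label{eq:on-line}
\sum_{j=1}^n|\Delta_jf|\leq\int_Lf\,\partial_e\chi+2a(h)\int_L\chi+C\cE_h(\chi|_L)+Cnh^{1-s/2}.
\end{equation}
Take an arithmetic progression on $L$ with step $2h$, and let $n$ be the number of its points in $B_h(K)$. The segments of length at most $h$ starting from these points are disjoint, so the right-hand side of \eqref{eq:on-line} bounds the sum of $c^\delta$ over these points. We average over the translates of the progression and integrate over all lines with direction $e$. This turns $n$ into $|B_h(K)|/2h\lesssim h^{s-1}$, and $\cE_h(\chi|_L)$ into at most $\cE_h(\chi)\lesssim h^{s/2}$. Hence
\begin{equation}\label{eq:g-monotone}
0\leq\frac1{2h}\int_{B_h(K)}c^\delta\,dz\leq g(2h)-g(\delta)+Ch^{s/2}.
\end{equation}
The same argument with $n=0$, and $\chi_{2h}$ in place of $\chi$, gives $g(2h)\geq-Ch^{s/2}$. Taking $h=1$ in \eqref{eq:g-monotone} gives $g(\delta)\lesssim1$. Thus $|g|\lesssim1$ on the dyadic numbers. Moreover, \eqref{eq:g-monotone} shows that $\limsup g\leq\liminf g$ along them, so $g$ has a limit $g_0$. Letting $\delta\to0$ in \eqref{eq:g-monotone}, we find $G_h(e)\leq2(g(2h)-g_0)+Ch^{s/2}$, which proves both claims.
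\end{proof}

\subsection{A rigid star}\label{sec:star}
Let $\triangle$ be a regular simplex centred at the origin with inradius $2$. Its vertices $v_0,\dots,v_d$ have length $2d$. Define the \emph{star} and its gauge by
\[
\Sigma\coloneqq\bigcup_{i=0}^d\conv\bigl(\overline B_1\cup\{v_i\}\bigr),\qquad N(z)\coloneqq\min\{r\geq0:z\in r\Sigma\}.
\]
The function $N$ is the minimum of the gauges of $d+1$ convex bodies containing $B_1$. It is therefore $1$-Lipschitz, and $|z|/2d\leq N(z)\leq|z|$.

\begin{lemma}\label{lem:star}
Let $\Phi(y)=x+rOy$, where $r>0$ and $O\in SO(d)$. Suppose that $\gamma\colon\Phi(\triangle)\to\R^d$ satisfies
\[
(\gamma(y)-\gamma(z))\cdot(y-z)\leq\kappa|y-z|\quad\text{for all }y,z,\qquad|\gamma(\Phi(v_i))|\leq\kappa\quad\text{for all }i.
\]
Then $|\gamma|\leq16d\kappa$ on $\Phi(\Sigma)$.
\end{lemma}
\begin{proof}
Replacing $\gamma$ by $O^{-1}\gamma\circ\Phi$, we may assume that $\Phi$ is the identity. Let $p=(1-\tau)v_i+\tau z$ with $|z|\leq1$ and $0<\tau\leq1$, and let $e$ be a unit vector. The point $z-e$ lies in $\overline B_2\subset\triangle$, so it is a convex combination $\sum_j\alpha_jv_j$. Then
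\[
\tau e=(1-\tau)(p-v_i)+\tau\sum_j\alpha_j(p-v_j).
\]
The hypotheses give $\gamma(p)\cdot(p-v_j)\leq2\kappa|p-v_j|$ for all $j$. Since $|p-v_i|\leq4d\tau$ and $|p-v_j|\leq4d$, we obtain $\tau\,\gamma(p)\cdot e\leq16d\kappa\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flux}}\label{sec:flux-proof}
For $O\in SO(d)$ let
\[
D(x,O,t)\coloneqq\min_{\xi\in K_0}N\bigl(O^{-1}(X_t(\xi)-x)\bigr).
\]
Thus $x+DO\Sigma$ is the smallest star with centre $x$ and orientation $O$ that touches $K_t$. The function $D$ is locally Lipschitz, $1$-Lipschitz in $x$, and $\dist(x,K_t)/2d\leq D\leq\dist(x,K_t)$. Fix a smooth $\psi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
\[
\zeta_h(x,t)\coloneqq\int_{SO(d)}\psi\bigl(D(x,O,t)/h\bigr)\,dO,
\]
where $dO$ is the Haar probability measure. Only \eqref{eq:no-flux} needs proof. Fix a regular time $t$ at which $\beta\coloneqq b(\cdot,t)/(1+\lambda(t))$ is admissible, and put $K\coloneqq K_t$ and $H\coloneqq8dh\leq1$. In the first three steps, $(x,O)$ is such that $h\leq D\leq2h$. In particular $h\leq\dist(x,K)\leq4dh$.

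\emph{Step 1: The velocity is almost rigid near $x$.} Let $r\coloneqq h/4d$. The simplex $x+r\triangle$ lies in $\overline B_{h/2}(x)$, so it avoids $K$. Consider the affine map which agrees with $\beta$ at its vertices. Let $\Omega$ and $\Pi$ be the antisymmetric and symmetric parts of its gradient. \emph{These do not depend on $O$.} A symmetric matrix is determined by its quadratic form on the edge directions $e_{ij}\coloneqq(v_i-v_j)/|v_i-v_j|$, so
\[
r|\Pi|\lesssim\kappa_0(x)\coloneqq\omega(H)+\sum_{i\neq j}c_{e_{ij},H}(x+rv_j).
\]
The field
\[
\gamma(y)\coloneqq\beta(y)-\beta(x)-\Omega(y-x)
\]
satisfies $(\gamma(y)-\gamma(z))\cdot(y-z)=(\beta(y)-\beta(z))\cdot(y-z)$. At the vertices of $x+r\triangle$ it is within $O(\kappa_0)$ of a constant vector. By Lemma~\ref{lem:star} the same is true on $x+r\Sigma$. As $\gamma(x)=0$, it follows that $|\gamma|\lesssim\kappa_0$ on $\overline B_r(x)$.

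\emph{Step 2: The velocity is almost rigid on the touching star.} Let $y_0\coloneqq0$ and $y_k\coloneqq e_k/8d$ for $k=1,\dots,d$, where $e_k$ are the coordinate vectors. Put
\[
Y_k\coloneqq x+DOy_k\in\overline B_r(x),\qquad P_i\coloneqq x+DOv_i,\qquad n_{ik}\coloneqq O\frac{v_i-y_k}{|v_i-y_k|}.
\]
On the half-open segment $[Y_k,P_i)$ we have $N(O^{-1}(\cdot-x))<D$. So this segment avoids $K$, and its length is at most $H$. Hence
\[
|\gamma(P_i)\cdot n_{ik}|\leq|\gamma(Y_k)|+c_{n_{ik},H}(Y_k).
\]
For each $i$ the fixed vectors $v_i-y_0,\dots,v_i-y_d$ span $\R^d$. Therefore
\[
|\gamma(P_i)|\lesssim\kappa(x,O)\coloneqq\kappa_0(x)+\sum_{i,k}c_{n_{ik},H}(Y_k).
\]
The simplex $x+DO\triangle$ has diameter at most $H$, so Lemma~\ref{lem:star} yields $|\gamma|\lesssim\kappa$ on $x+DO\Sigma$. In particular, $|\gamma(p)|\lesssim\kappa$ at a point $p=X_t(\xi)\in K$ which attains the minimum in the definition of $D$.

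\emph{Step 3: Differentiation.} Suppose that $D$ is differentiable at $(x,O,t)$, as it is almost everywhere. Let $\Omega'\coloneqq(1+\lambda(t))\Omega$. Using the same $\xi$ as a competitor, and the Lipschitz bound on $N$, we get
\[
D\bigl(x+\sigma b(x,t),\,e^{\sigma\Omega'}O,\,t+\sigma\bigr)\leq D(x,O,t)+|\sigma|(1+\lambda(t))|\gamma(p)|+o(\sigma)
\]
for $\sigma$ of either sign. Let $\partial_{\Omega'}$ denote the derivative along $\sigma\mapsto e^{\sigma\Omega'}O$. We conclude that, almost everywhere on the set where $h\leq\dist(x,K_t)\leq4dh$,
\[
\bigl|(\partial_t+b\cdot\nabla+\partial_{\Omega'})\,\psi(D/h)\bigr|\lesssim\frac{1+\lambda(t)}h\,\kappa(x,O)\,\mathbf 1_{\{h\leq D\leq2h\}}.
\]
Since $\Omega'$ is independent of $O$ and the Haar measure is invariant, the term with $\partial_{\Omega'}$ integrates to zero over $SO(d)$. Outside the set just mentioned, $\zeta_h$ is locally constant. So for a.e.~$t$,
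\begin{equation}\label{eq:flux-at-t}
\int|\partial_t\zeta_h+b\cdot\nabla\zeta_h|\,dx\lesssim(1+\lambda(t))\int_{SO(d)}\frac1h\int_{\{h\leq D\leq2h\}}\kappa(x,O)\,dx\,dO.
\end{equation}

\emph{Step 4: Integration.} Fix $O$. The directions $e_{ij}$ and $n_{ik}$ do not depend on $x$ or $h$, and the points $x+rv_j$ and $Y_k$ lie in $B_H(K)\setminus K$. The map $x\mapsto Y_k$ differs from the identity by a $\frac18$-Lipschitz map, so it is uniformly bi-Lipschitz. A change of variables gives
\[
\frac1h\int_{\{h\leq D\leq2h\}}\kappa\,dx\lesssim a(H)H^s+\sum_{i\neq j}G_H(e_{ij})+\sum_{i,k}G_H(n_{ik}).
\]
By Lemma~\ref{lem:segments}, this is bounded uniformly in $h,O,t$, and tends to zero for each $O$ and $t$. Now \eqref{eq:no-flux} follows from \eqref{eq:flux-at-t} by dominated convergence.\qed

\medskip
As a consequence, the divergence of $b$ does not charge $K_t$. From now on $F_t$ and $I_t$ denote the flux and the integral with respect to $b(\cdot,t)$.

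\begin{corollary}\label{cor:no-charge}
In the setting of Theorem~\ref{thm:flux}, let $\nu_h(t)$ be the sum of $|F_t(Q)|$ over those $Q\in\cD_h$ for which $Q^*$ meets $B_h(K_t)$. Then $\int_0^T\nu_h\,dt\to0$ as $h\to0$.
\end{corollary}
\begin{proof}
The function $\zeta\coloneqq\zeta_{4dh}$ equals $1$ on all these cubes $Q^*$. By Theorem~\ref{thm:RS}~\ref{RS-L1}, \ref{RS-lip} and \eqref{eq:cutoff},
\[
\nu_h(t)\leq\int b\cdot\nabla\zeta\,dx+C(1+\lambda(t))h^{s/2}.
\]
Integrate in time, and use \eqref{eq:no-flux} together with $|\int_0^T\!\int\partial_t\zeta\,dx\,dt|\lesssim h^s$.
\end{proof}

\section{Well-posedness before the critical time}
In this section we prove Theorem~\ref{thm:main}. We assume \ref{A}--\ref{D} throughout.

\subsection{Existence}
\begin{theorem}\label{thm:existence}
If $u_0$ satisfies \ref{E} and $\Lambda(T)<T_d^-$, then \eqref{eq:formula} defines a weak solution of \eqref{eq:transport}, and $u\in C([0,T],L^1_\loc(\R^d))$.
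\end{theorem}
\begin{proof}
By Corollary~\ref{cor:ae}, $u(\cdot,t)$ is defined almost everywhere for each $t$. We will use the following consequence of the continuity of $X$: if $(x_n,t_n)\to(x,t)$ and $X_{t_n}(\xi_n)=x_n$, then $(\xi_n)$ is bounded and its limit points lie in $X_t^{-1}(x)$. Together with Corollary~\ref{cor:ae}, this shows that $u(\cdot,t_n)\to u(\cdot,t)$ almost everywhere when $t_n\to t$. Continuity in $L^1_\loc$ follows.

\emph{Step 1: Approximation by step functions.} Fix $R$; all test functions will be supported in $B_R$. Apply \ref{E} on the ball of radius $R'\coloneqq R+MT+2$, and put $K_0\coloneqq\Gamma_\eta\cup\partial B_{R'}$ and $K_t\coloneqq X_t(K_0)$. By Lemma~\ref{lem:thin}, the bound \eqref{eq:thin} holds with $A\lesssim\eta^{-p}$ and with $s$ independent of $\eta$. Let $v_0$ vanish outside $B_{R'}$, and on each component of $B_{R'}\setminus\Gamma_\eta$ let it equal one of the values taken by $u_0$ there.

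For $x\notin K_t$ the fibre $X_t^{-1}(x)$ is connected and avoids $K_0$. Hence $v_0$ takes a single value on it, which we call $v(x,t)$. By the observation above, $v$ is locally constant on the relatively open set $\{(x,t):x\notin K_t\}$. Thus $\osc_rv(\cdot,t)$ vanishes outside $B_r(K_t)$. Also $|u-v|\leq\eta$ a.e.~in $B_{R+2}$. It follows that
\[
\int\osc_rv(\cdot,t)\,dx\lesssim\eta^{-p}r^s,\qquad\int_{B_{R+1}}\osc_ru(\cdot,t)\,dx\lesssim\eta+\eta^{-p}r^s.
\]
The choice $\eta=\frac12r^{s'}$, where $s'\coloneqq s/(p+1)$, proves Definition~\ref{def:weak}~\ref{weak-reg} for $u$, with exponent $s'$.

\emph{Step 2: The step functions are solutions.} Fix $\eta$. For $\chi\in C_c^\infty(B_R)$ we have, with respect to $b(\cdot,t)$,
\[
\cR_h(v\chi)\lesssim\nu_h(t)+(1+\lambda(t))\,\omega(h).
\]
By Corollary~\ref{cor:no-charge} and Fatou's lemma, $\liminf_{h\to0}\nu_h(t)=0$ for a.e.~$t$. For these $t$, the function $v\chi$ is integrable by Theorem~\ref{thm:RS}~\ref{RS-crit}.

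Let $h$ be dyadic and $\zeta\coloneqq\zeta_{h/4d}$. The function $v_h\coloneqq(1-\zeta)v$ is locally Lipschitz in $(x,t)$. By Theorem~\ref{thm:RS}~\ref{RS-lip}, the left-hand side of \eqref{eq:weak} for $v_h$, with initial value $v_h(\cdot,0)$, equals
\[
-\int_0^T\!\!\int\phi\,(\partial_t+b\cdot\nabla)v_h\,dx\,dt=\int_0^T\!\!\int\phi\,v\,(\partial_t+b\cdot\nabla)\zeta\,dx\,dt.
\]
This tends to zero by Theorem~\ref{thm:flux}. The first and last terms of \eqref{eq:weak} converge to those for $v$. For the middle term, note that $(v-v_h)\phi=v\zeta\phi$ vanishes outside $B_h(K_t)$, and is bounded in $\cV^s$ uniformly in $h$ and $t$ by \eqref{eq:cutoff}. So Theorem~\ref{thm:RS}~\ref{RS-local} gives
\[
\int_0^T|I_t(v\zeta\phi)|\,dt\lesssim\int_0^T\nu_h\,dt+h^{s/2}\to0.
\]
Hence $v$ satisfies \eqref{eq:weak} with initial value $v_0$.

\emph{Step 3: The limit $\eta\to0$.} For $\chi\in C_c^\infty(B_R)$, the function $w\coloneqq(u-v)(\cdot,t)\chi$ satisfies $\|w\|_{L^\infty}\lesssim\eta$ and $\|w\|_{s'}\lesssim\eta^{-p}$. By Theorem~\ref{thm:RS}~\ref{RS-size} with $\theta=1/(2p+2)$, all its Riemann--Stieltjes sums and all $\cR_h(w)$ are bounded by $C(1+\lambda(t))\eta^{1/2}$. Let $\eta\to0$ along a sequence. For a.e.~$t$ we find that $\cR_h(u\chi)\to0$ as $h\to0$, so $u\chi$ is integrable. We also find that $I_t(v\phi)\to I_t(u\phi)$ in $L^1(0,T)$. Thus \eqref{eq:weak} passes from $v$ to $u$.
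\end{proof}

Applying the theorem to $f\circ u_0$ shows that $f\circ u$ is a weak solution when $f$ is Lipschitz.

\subsection{Uniqueness}
No restriction on $T$ is needed in this subsection, and the initial data need only be locally bounded.

\subsubsection{The commutator}
For integrable $w\in\cV^s$ write $\rho^x\coloneqq\rho_\eps(x-\cdot)$ and define the DiPerna--Lions commutator
\[
r_\eps(x)\coloneqq I(w\rho^x)+\int w(y)\bigl(\beta(x)-\beta(y)\bigr)\cdot\nabla\rho_\eps(x-y)\,dy.
\]
As in \cite{CP,FM}, the radial symmetry of $\rho$ ensures that only longitudinal increments of $\beta$ appear.

\begin{lemma}\label{lem:commutator}
If $\beta$ is admissible and $\eps\leq\frac14$ is dyadic, then
\[
\|r_\eps\|_{L^1}\lesssim\cR_{4\eps}(w)+\eps^{s/2}\|w\|_s.
\]
\end{lemma}
\begin{proof}
Fix $x$, and put $c\coloneqq\inf_{B_\eps(x)}w$, $o(x)\coloneqq\osc_\eps w(x)$ and $m(x)\coloneqq\Div[\beta]^\eps(x)=I(\rho^x)$. The kernel $k(y)\coloneqq(\beta(x)-\beta(y))\cdot\nabla\rho_\eps(x-y)$ has integral $-m(x)$, so we may replace $w$ by $w-c$ in $r_\eps(x)$. Moreover $k(y)\geq-\omega(\eps)|\nabla\rho_\eps(x-y)|$, so $\int|k|\leq|m(x)|+Ca(\eps)$. This gives
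\[
\Bigl|\int(w-c)k\,dy\Bigr|\leq o(x)\bigl(|m(x)|+Ca(\eps)\bigr).
\]
The functions $w_1\coloneqq(w-c)\rho^x$ and $w_2\coloneqq o(x)\rho^x-w_1$ are non-negative and integrable. Theorem~\ref{thm:RS}~\ref{RS-L1}, with $h=\eps$, yields
\[
\max\{I(w_1),I(w_2)\}\leq CW(x),\quad W(x)\coloneqq\sum_{r\leq\eps\text{ dyadic}}a(r)\biggl(\eps^{-d}\!\int_{B_{2\eps}(x)}\!\osc_rw+\frac r\eps\,o(x)\biggr).
\]
Since $I(w_1)+I(w_2)=o(x)m(x)$, this bounds $I(w_1)$ from both sides. Altogether $|r_\eps|\lesssim o|m|+W$. As $\eps^{s-1}r\leq r^s$ for $r\leq\eps$, we have $\int W\lesssim\eps^{s/2}\|w\|_s$.

It remains to estimate $\int o|m|$. By Theorem~\ref{thm:RS}~\ref{RS-local},
\[
|m(x)|\lesssim\eps^{-d}\sum_{P\in\cD_\eps,\ P^*\cap B_\eps(x)\neq\emptyset}|F(P)|+\eps^{-s/2}.
\]
If $P$ occurs in this sum and $P\subset Q\in\cD_{4\eps}$, then $B_\eps(x)\subset Q^*$, so $o(x)\leq\osc_{Q^*}w$. Each $P$ occurs for a set of $x$ of measure $O(\eps^d)$. Finally, $\sum_{P\subset Q}|F(P)|\leq|F(Q)|+C\eps^da(\eps)$ by \eqref{eq:flux-bounds} and additivity. Using \eqref{eq:tail} we conclude that $\int o|m|\lesssim\cR_{4\eps}(w)+\eps^{s/2}\|w\|_s$.
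\end{proof}

\begin{corollary}\label{cor:strong}
If $u$ is a weak solution, then $\partial_t[u]^\eps+b\cdot\nabla[u]^\eps\to0$ in $L^1_\loc(\R^d\times[0,T])$ as $\eps\to0$ through dyadic values. Moreover, $[u]^\eps$ has a version which is absolutely continuous in $t$, with initial value $[u_0]^\eps$.
\end{corollary}
\begin{proof}
Let $x\in B_R$, and let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $B_{R+1}$. Test \eqref{eq:weak} with $\rho^x$ times a function of $t$. This gives the second claim, and shows that $\partial_t[u]^\eps+b\cdot\nabla[u]^\eps$ is the commutator of $w=u(\cdot,t)\chi$ and $b(\cdot,t)$. By Lemma~\ref{lem:commutator} and Theorem~\ref{thm:RS}~\ref{RS-crit}, \ref{RS-size}, its $L^1(B_R)$ norm tends to zero for a.e.~$t$ and is bounded by $C(1+\lambda(t))$.
\end{proof}

In particular, $-\partial_tu$ is the distributional limit of $b\cdot\nabla[u]^\eps$, a description of the product $b\cdot\nabla u$ which does not refer to the grid.

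\subsubsection{$L^1$ stability and comparison}
The first part of the next theorem completes the proof of Theorem~\ref{thm:main}. The second part will be used in Section~\ref{sec:counterexample}.

\begin{theorem}\label{thm:uniqueness}\hspace{0pt}
\begin{enumerate}[label=(\roman*)]
\item If $u,v$ are weak solutions with data $u_0,v_0$, then for every $R>0$ and a.e.~$t$,
\[
\|u(t)-v(t)\|_{L^1(B_R)}\leq\Psi\bigl(\|u_0-v_0\|_{L^1(B_{R+MT+1})}\bigr).
\]
Here $\Psi$ is a modulus of continuity which depends on $u,v$ only through their local bounds in $L^\infty$ and in Definition~\ref{def:weak}~\ref{weak-reg}.
\item\label{comparison} If $u$ is a weak solution and $u_0\leq c$ outside a non-empty closed set $Z$, then for a.e.~$t$ we have $u(\cdot,t)\leq c$ a.e.~outside $X_t(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi\colon\R^d\times[0,T]\to[0,1]$ be compactly supported, uniformly Lipschitz in $x$ and absolutely continuous in $t$, with $|\partial_t\phi|\lesssim1+\lambda$ and
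\begin{equation}\label{eq:weight}
\partial_t\phi+b\cdot\nabla\phi\leq0\qquad\text{a.e.}
\end{equation}
Let $u$ be a weak solution, and put $w_\eps\coloneqq([u]^\eps)_+\phi$ and $y_\eps(t)\coloneqq\int w_\eps\,dx$. By the chain rule, \eqref{eq:weight} and Theorem~\ref{thm:RS}~\ref{RS-lip},
\[
y_\eps'(t)\leq I_t(w_\eps)+\int\bigl|\partial_t[u]^\eps+b\cdot\nabla[u]^\eps\bigr|\,\phi\,dx.
\]
Since $\osc_r[u]^\eps\leq[\osc_ru]^\eps$, the functions $w_\eps(\cdot,t)$ are uniformly bounded in $\cV^s$ for some $s$. So Theorem~\ref{thm:RS}~\ref{RS-L1} gives
\[
I_t(w_\eps)\leq C(1+\lambda(t))\,\widetilde\omega(y_\eps(t)),\qquad\widetilde\omega(y)\coloneqq\inf_{h\text{ dyadic}}\bigl(a(h)y+h^{s/2}\bigr).
\]
The function $\widetilde\omega$ is concave and non-decreasing, and $\widetilde\omega(y)\geq a(1)y$. For $y\leq1$ we have $\widetilde\omega(y)\lesssim y\,a(y^{2/s})$, and
\[
\int_0^1\frac{dy}{y\,a(y^{2/s})}=\frac s2\int_0^1\frac{dh}{\omega(h)}=\infty.
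\]
Hence $\widetilde\omega$ is an Osgood modulus. We integrate in time and let $\eps\to0$, using Corollary~\ref{cor:strong}. For $y(t)\coloneqq\int u_+\phi\,dx$ and a.e.~$t$ we obtain
\begin{equation}\label{eq:osgood-y}
y(t)\leq\int(u_0)_+\phi(\cdot,0)\,dx+C\int_0^t(1+\lambda)\,\widetilde\omega(y)\,d\tau.
\end{equation}

For (i), apply \eqref{eq:osgood-y} to $\pm(u-v)$ with the weight
\[
\phi_R\coloneqq\min\bigl\{1,(R+1+M(T-t)-|x|)_+\bigr\},
\]
and use Osgood's inequality.

For (ii), note that $X_t(Z)$ is closed and that $\delta(x,t)\coloneqq\dist(x,X_t(Z))$ is Lipschitz. Following the characteristic through a nearest point, at a regular time, we see from \ref{C} that $\partial_t\delta+b\cdot\nabla\delta\leq\lambda\,\omega(\delta)$ a.e.~on $\{\delta>0\}$. Therefore
\[
\phi\coloneqq\phi_R\,\min\biggl\{1,\Bigl(n-\Lambda(t)-\int_{\delta(x,t)}^1\frac{dr}{\omega(r)}\Bigr)_+\biggr\}
\]
satisfies \eqref{eq:weight}. By the Osgood condition it vanishes for small $\delta$, so it has the required regularity. Constants are weak solutions, so we can apply \eqref{eq:osgood-y} to $u-c$. The initial term vanishes, and hence $(u-c)_+\phi=0$ almost everywhere. Now let $n,R\to\infty$.
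\end{proof}

\section{Smooth approximations and vanishing viscosity}\label{sec:viscosity}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
The characteristics reaching $x$ at time $t$ correspond to the points of $X_t^{-1}(x)$, so the first claim is Corollary~\ref{cor:ae}.

The bounded solution of the approximate equation is given by the Feynman--Kac formula $u_n(x,t)=\mathbb E[u_0(Y^n_t)]$, where
\[
Y^n_\sigma=x-\int_0^\sigma b_n(Y^n_\tau,t-\tau)\,d\tau+\sqrt{2\eps_n}\,W_\sigma\qquad(0\leq\sigma\leq t)
\]
and $W$ is a Wiener process. For $\eps_n>0$ this equation has a unique strong solution, because its drift is bounded and measurable~\cite{Ver}. Let $x$ be such that $X_t^{-1}(x)$ is a single point $\xi$, at which $u_0$ is continuous. By Corollary~\ref{cor:ae} this holds for a.e.~$x$. Almost surely, $\sqrt{2\eps_n}\,W\to0$ uniformly on $[0,t]$. By compactness of characteristics, the paths $\sigma\mapsto Y^n_{t-\sigma}$ then converge to the only characteristic reaching $x$ at time $t$. Thus $Y^n_t\to\xi$ almost surely, and $u_n(x,t)\to u_0(\xi)$ by dominated convergence.
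\end{proof}

\section{Ill-posedness after the critical time}\label{sec:counterexample}

This section contains the proof of Theorem~\ref{thm:sharp}. The surface that we produce is a relative of Osgood's Jordan curve of positive area~\cite{Osg}. Fields which change the dimension of a Cantor set have been used before, for instance in \cite{FPR,CK}. Here the modulus is an Osgood modulus, and the point is to reach positive measure in the optimal time, starting from a hyperplane.

Let $d\geq2$ and $T>T_d^+$. Fix $T_1>T_d^+$ and $\tau\in(0,1)$ such that
\[
T'\coloneqq(1+\tau)(T_1+2\tau)<T.
\]
The function $\alpha(L)\coloneqq a(e^{-L})$ is positive, continuous and non-decreasing on $[0,\infty)$, and
\[
T_d^+=\limsup_{L\to\infty}\int_L^{\kappa L}\frac{dL'}{\alpha(L')},\qquad\kappa\coloneqq\frac d{d-1}.
\]
The integral is at least $(\kappa-1)L/\alpha(\kappa L)$. As $T_d^+<\infty$, it follows that $\alpha(L)\geq c_0L$ for some $c_0>0$. For an integer $q\geq2$ and a constant $C_1\geq c_0$, put
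\[
m\coloneqq q^{d-1},\qquad\kappa_q\coloneqq\frac{\log(4qm)}{\log m},\qquad\widetilde\alpha(L)\coloneqq\min\{\alpha(L),C_1L\}.
\]
Then $c_0L\leq\widetilde\alpha(L)\leq C_1L$, and $\kappa_q\downarrow\kappa$ as $q\to\infty$. We fix $q$ and $C_1$ so large that
\begin{equation}\label{eq:time-budget}
\int_L^{\kappa_qL}\frac{dL'}{\widetilde\alpha(L')}\leq\int_L^{\kappa L}\frac{dL'}{\alpha(L')}+\frac1{c_0}\log\frac{\kappa_q}\kappa+\frac{\log\kappa_q}{C_1}<T_1
\end{equation}
for all large $L$. Constants below may depend on these choices.

\subsection{Inflating a Cantor set}
For $k\geq0$ let $\ell_k$ solve $\ell_k'=-\widetilde\alpha(\ell_k)$ with $\ell_k(0)=k\log(4qm)$. Then $0=\ell_0\leq\ell_1\leq\cdots$, and \eqref{eq:time-budget} shows that $\ell_k(T_1)\leq k\log m$ for all large $k$. For $n\geq0$ and $0\leq t\leq T_1$ define
\[
\mu_n(t)\coloneqq\max_{0\leq k\leq n}\bigl(\ell_k(t)-k\log m\bigr),\qquad\delta_n(t)\coloneqq m^{-n}\exp\Bigl(-\mu_n(t)-\sum_{k=1}^n\frac1{k^2}\Bigr),
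\]
and let $\sigma_n\coloneqq\delta_n'/\delta_n=-\mu_n'$.

\begin{lemma}\label{lem:scales}
For a.e.~$t$ and all $n\geq1$,
\begin{equation}\label{eq:rates}
0\leq\sigma_{n-1}\leq\sigma_n\leq\widetilde\alpha\bigl(\log(1/\delta_n)\bigr).
\end{equation}
Moreover, with $c\coloneqq1/(4eqm)$,
\begin{equation}\label{eq:ratios}
c\leq\frac{\delta_n(t)}{\delta_{n-1}(t)}\leq\frac{e^{-1/n^2}}m,\qquad\frac{\delta_n(0)}{\delta_{n-1}(0)}\leq\frac1{4qm},\qquad\lim_{n\to\infty}m^n\delta_n(T_1)>0.
\end{equation}
In particular, $\log(1/\delta_n)$ is comparable to $n$, and $\sigma_n\lesssim n$.
\end{lemma}
\begin{proof}
Let $t\in(0,T_1)$ be a time at which all the Lipschitz functions $\mu_n$ are differentiable. Then $\sigma_n=\widetilde\alpha(\ell_k)$, where $k$ is the largest index attaining the maximum in $\mu_n$. This index is non-decreasing in $n$, and hence so is $\sigma_n$. Also $\ell_k=k\log m+\mu_n\leq\log(1/\delta_n)$. This proves \eqref{eq:rates}.

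It follows that $\mu_n-\mu_{n-1}$ is non-increasing in $t$. It is non-negative, and equals $\log(4q)$ at $t=0$. This gives the first two claims in \eqref{eq:ratios}. The last one holds because $\mu_n(T_1)$ is eventually constant in $n$.
\end{proof}

We define a Cantor set $\mathcal C_t$ as follows. Start from $[0,1]$. Replace each interval of generation $n-1$ by $m$ equally spaced closed subintervals of length $\delta_n(t)$, the outer two of which share its endpoints. The gaps of generation $n$ have length
\[
g_n=\frac{\delta_{n-1}-m\delta_n}{m-1}\gtrsim\frac{\delta_{n-1}}{n^2}.
\]
By \eqref{eq:ratios}, $|\mathcal C_{T_1}|>0$.

\begin{lemma}\label{lem:inflate}
There is a bounded field $B$ on $\R^d\times[0,T_1]$ whose flow consists of homeomorphisms and maps $\mathcal C_0^d$ onto $\mathcal C_t^d$. For some $L_0>0$ it satisfies
\begin{equation}\label{eq:B-one-sided}
\bigl(B(x+z,t)-B(x,t)\bigr)\cdot z\leq(1+\tau)\,|z|^2\,\widetilde\alpha\Bigl(L_0+\log\frac1{|z|}\Bigr)\qquad(0<|z|\leq1).
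\end{equation}
Moreover, $|B(x+z,t)-B(x,t)|\lesssim|z|\,|\log|z||^3$ for $|z|\leq\frac12$.
\end{lemma}
\begin{proof}
Let $Y^n_t$ be the increasing homeomorphism of $\R$ which is the identity outside $[0,1]$, and which maps the intervals of generation $n$ and the gaps of generation at most $n$ affinely from their positions at time $0$ to those at time $t$. It is the flow of a field $f_n$ which, for a.e.~$t$, is continuous and piecewise affine in $x$ and vanishes outside $[0,1]$. (We set $f_n=0$ at the exceptional times.) The slope of $f_n$ is $\sigma_n$ on the intervals of generation $n$, and $g_k'/g_k$ on the gaps of generation $k\leq n$. By \eqref{eq:rates},
\[
g_k'=\frac{\sigma_{k-1}\delta_{k-1}-m\sigma_k\delta_k}{m-1}\leq\sigma_{k-1}g_k,\qquad|g_k'|\lesssim k\delta_{k-1}.
\]
Hence $-Cn^3\leq\partial_xf_n\leq\sigma_n$.

The difference $f_n-f_{n-1}$ vanishes outside the intervals of generation $n-1$, and its total variation on each of them is $O(n\delta_{n-1})$. So $f_n$ converges uniformly to a bounded function $f$, with $|f-f_n|\lesssim n\delta_n$ for $n\geq1$. Likewise $|Y^{n+1}_t-Y^n_t|\leq\delta_n(t)$, so $Y^n_t$ converges uniformly to a map $Y_t$, and $t\mapsto Y_t(\xi)$ is a characteristic of $f$. The gaps are dense in $[0,1]$, and $Y_t$ maps them affinely onto gaps. Thus $Y_t$ is a homeomorphism, and $Y_t(\mathcal C_0)=\mathcal C_t$.

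Put $B(x,t)\coloneqq(f(x_1,t),\dots,f(x_d,t))$. For every $n\geq1$,
\begin{align*}
\bigl(B(x+z,t)-B(x,t)\bigr)\cdot z&\leq\sigma_n|z|^2+Cn\delta_n|z|,\\
|B(x+z,t)-B(x,t)|&\lesssim n^3|z|+n\delta_n.
\end{align*}
Given $\theta\in(0,1)$ and $0<|z|\leq1$, take the first $n$ with $\delta_n\leq\theta|z|$. Then $\delta_n\geq c\theta|z|$. With $L_0\coloneqq\log\frac1{c\theta}$ and $L\coloneqq L_0+\log\frac1{|z|}$, we get $\sigma_n\leq\widetilde\alpha(L)$ and $n\lesssim L\lesssim\widetilde\alpha(L)$, with constants independent of $\theta$. So the first right-hand side is at most $(1+C\theta)|z|^2\widetilde\alpha(L)$. For small $\theta$ this proves \eqref{eq:B-one-sided}, and the second line gives the two-sided bound. By \eqref{eq:B-one-sided}, forwards characteristics are unique, so the flow of $B$ is $Y_t\times\dots\times Y_t$.
\end{proof}

\subsection{A hypersurface through the Cantor set}
Define $P\colon\R^d\to\R^{d-1}$ by $(Px)_i\coloneqq x_i+q^{-i}x_d$. Its kernel is spanned by $v\coloneqq(-q^{-1},\dots,-q^{1-d},1)$.

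\begin{lemma}\label{lem:graph}
There is a bounded Lipschitz function $H\colon\R^{d-1}\to\R$ such that $x_d=H(Px)$ for all $x\in\mathcal C_0^d$.
\end{lemma}
\begin{proof}
Write $\delta_n=\delta_n(0)$. Let $x\neq y$ be points of $\mathcal C_0^d$, and let $n$ be the first generation at which they lie in different cubes. Then $|x_d-y_d|\leq\delta_{n-1}$, and
\[
x-y=(g_n+\delta_n)k+z,\qquad k\in\Z^d,\quad0<|k|_\infty<m,\quad|z|_\infty\leq\delta_n.
\]
We claim that $|Pk|_\infty\geq1/q$. This is clear if $k_d=0$. Otherwise $0<|k_d|<q^{d-1}$, so there is a least $i\in\{1,\dots,d-1\}$ such that $q^i$ does not divide $k_d$. Then $(Pk)_i\in q^{-1}\Z\setminus\Z$, and the claim follows. Since $g_n+\delta_n\geq\delta_{n-1}/m$, we get from \eqref{eq:ratios} that
\[
|Px-Py|_\infty\geq\frac{\delta_{n-1}}{qm}-2\delta_n\geq\frac{\delta_{n-1}}{2qm}\geq\frac{|x_d-y_d|}{2qm}.
\]
Thus $x_d$ is a Lipschitz function of $Px$ on $\mathcal C_0^d$. We extend and truncate it.
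\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $V(z)\coloneqq\tau^{-1}z\log^2(e^2/|z|)$ for $|z|\leq1$, extended by constants to a continuous function on $\R$. It is odd and non-decreasing, and $\int_0^1dz/V(z)=\tau/2$. Define
\[
\widetilde b(x,t)\coloneqq\begin{cases}
-V(x_d)\,e_d&\text{for }0\leq t<\tau,\\
\tau^{-1}H(Px)\,v&\text{for }\tau\leq t<2\tau,\\
B(x,t-2\tau)&\text{for }2\tau\leq t<2\tau+T_1,\\
0&\text{for }t\geq2\tau+T_1.
\end{cases}
\]
Let $\widetilde u_0(x)\coloneqq U(x_d)$, where $U\colon\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,-1]$ and equal to $1$ on $[1,\infty)$.

\emph{Step 1: Adjusting the modulus.} In the first stage the left-hand side of \eqref{eq:B-one-sided} is non-positive, and in the second stage the field is Lipschitz. After increasing $L_0$, the field $\widetilde b$ therefore satisfies \eqref{eq:B-one-sided} at all times. We can arrange that this remains true when $V$ is mollified and $H$ is changed by a function of $W^{1,\infty}$ norm at most $1$. Let $\widetilde M$ be a common bound for all these fields. Choose $K\geq e^{L_0}$ with $a(1/K)\geq2\widetilde M$, and put
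\[
b(x,t)\coloneqq\frac1{(1+\tau)K}\,\widetilde b\Bigl(Kx,\frac t{1+\tau}\Bigr),\qquad u_0(x)\coloneqq\widetilde u_0(Kx).
\]
For $|z|\leq1/K$, \eqref{eq:B-one-sided} gives
\[
\bigl(b(x+z,t)-b(x,t)\bigr)\cdot z\leq|z|^2\,\widetilde\alpha\bigl(\log(1/|z|)\bigr)\leq|z|\,\omega(|z|).
\]
For $|z|>1/K$ the left-hand side is at most $2\widetilde M|z|/K\leq|z|\,\omega(1/K)\leq|z|\,\omega(|z|)$. So $b$ satisfies \ref{A}--\ref{C} with $\lambda\equiv1$, and so do the modified fields and their spatial mollifications. Since $\widetilde\alpha(L)\leq C_1L$, the field $b$ is also one-sided log-Lipschitz. The two-sided bound in the theorem holds in each stage.

The remaining claims are invariant under this change of variables, which takes the time $2\tau+T_1$ to $T'$. We therefore prove them for $\widetilde b$, $\widetilde u_0$, $E\coloneqq\mathcal C_{T_1}^d$ and $t\geq2\tau+T_1$.

\emph{Step 2: Proof of \ref{sharp-char}.} The first stage maps $(x',x_d)$ to $(x',Z(x_d))$, where $Z$ is non-decreasing, onto, and zero on $[-1,1]$. Since $Pv=0$, the second stage is the homeomorphism $x\mapsto x+H(Px)v$. It maps $\{x_d=0\}$ onto $\{x_d=H(Px)\}$, which contains $\mathcal C_0^d$. So the second and third stages together give a homeomorphism $\Phi$ of $\R^d$ with
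\[
E\subset\Phi(\{x_d=0\}).
\]
The fibre over a point $\Phi(x',0)$ of $E$ contains $\{x'\}\times[-1,1]$, on which $\widetilde u_0$ takes every value in $[0,1]$.

\emph{Step 3: Proof of \ref{sharp-weak}.} Suppose that $u$ is a weak solution. The datum vanishes outside $\{x_d\geq-1\}$, and the image of this set is $\Phi(\{x_d\geq0\})$. By Theorem~\ref{thm:uniqueness}~\ref{comparison}, for a.e.~$t\geq2\tau+T_1$ we have $u\leq0$ a.e.~on $\Phi(\{x_d<0\})$. In the same way, $u\geq1$ a.e.~on $\Phi(\{x_d>0\})$. Every ball centred in $E$ meets both of these open sets. Hence $\int_E\osc_ru(\cdot,t)\,dx\geq|E|$ for all $r>0$, which contradicts Definition~\ref{def:weak}~\ref{weak-reg}.

\emph{Step 4: Proof of \ref{sharp-approx}.} By density and a diagonal argument, we may assume that $E$ is a disjoint union of finitely many compact sets $E_j$, and that $g$ equals a constant $U(\xi_j)$ on $E_j$, with $\xi_j\in[-1,1]$. Write $\Phi^{-1}(E_j)=A_j\times\{0\}$. Choose $\chi_j\in C_c^\infty(\R^{d-1})$ equal to $1$ on $A_j$ and $0$ on $A_i$ for $i\neq j$.

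Replace $V$ by $[V]^\eps$. This replaces $Z$ by a homeomorphism $Z^\eps$, and $Z^\eps(\xi_j)\to0$ as $\eps\to0$. Replace also $H$ by
\[
H^\eps\coloneqq H-\sum_jZ^\eps(\xi_j)\,\chi_j.
\]
The resulting fields $\widetilde b^\eps$ converge uniformly to $\widetilde b$, and for small $\eps$ they are among the modified fields of Step~1. Their flows consist of homeomorphisms, so their backwards characteristics are unique.

Follow the characteristic of $\widetilde b^\eps$ backwards from a point $\Phi(x',0)$ of $E_j$. At time $2\tau$ it is at $(x',0)+H(x')v$. At time $\tau$ it is at $(x',0)+(H-H^\eps)(x')v$, whose last coordinate is $Z^\eps(\xi_j)$. At time $0$ its last coordinate is therefore $\xi_j$, where $\widetilde u_0=U(\xi_j)$. Thus transport along $\widetilde b^\eps$ produces exactly $g$ on $E$. By compactness of characteristics and continuity of $\widetilde u_0$, the solutions for the smooth fields $[\widetilde b^\eps]^{\eps'}$ converge to $g$ pointwise on $E$ as $\eps'\to0$, and hence in $L^1(E)$. A diagonal sequence has the required properties.\qed

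\end{document}
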